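# Randomization-based Inference under Informative Censoring: A Sharp Condition on the Censoring Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomization-based analyses of censored outcomes treat the event times as fixed. When treatment can affect censoring, the existing theory takes the censoring times to be independent and identically distributed (i.i.d.), possibly within a few strata. This excludes dropout driven by toxicity or disease progression. We let the censoring hazard be an unknown function of a time-varying, post-treatment state, drawn from a given convex class. All potential event times and state paths are fixed and arbitrary. Let $v(\gamma)$ be the fat-shattering dimension of the class. We prove that root-$n$ inference with a centered Gaussian limit is possible for all finite populations if and only if $v(\gamma)=o(\gamma^{-2})$. For every $q\ge2$, the rate $n^{-1/q}$ is attainable if and only if $v(\gamma)=O(\gamma^{-q})$. Under the first condition, we obtain Neyman-type confidence intervals with arbitrary effect heterogeneity, and an adjusted logrank test. The same estimator attains the semiparametric efficiency bound under superpopulation sampling, without any model or smoothness for the outcome process.

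**Keywords:** Dependent censoring; Design-based inference; Fat-shattering dimension; Logrank test; Potential outcome

## 1. Introduction

### 1.1. Finite population inference and the censoring mechanism

In a randomized experiment, inference can rest on the treatment assignment alone, with the potential outcomes held fixed (Neyman 1923). Censoring is a second selection of units, and the experimenter usually does not control it. If treatment has no effect on censoring, permutation tests of Fisher's null remain exact (Rosenbaum 2002).

Li and Small (2023) allowed treatment to affect censoring. They showed that the logrank test is asymptotically valid for Fisher's null with fixed event times, provided that the potential censoring times are i.i.d. They extended this to finitely many strata and showed by simulation that heterogeneous censoring can invalidate the test. They left open the adjustment for continuous covariates. McGowan et al. (2026) inverted the test to obtain confidence intervals for constant treatment effects.

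Two restrictions remain. First, patients often leave a trial because of how they are doing, so censoring depends on variables that evolve after randomization. Second, treatment effects are rarely constant.

### 1.2. Adjustment for informative censoring

Under superpopulation sampling, the standard remedy is inverse probability of censoring weighting, possibly augmented by outcome regressions (Robins and Rotnitzky 1992; Robins and Finkelstein 2000). With a nonparametric censoring model, root-$n$ inference usually needs convergence rates on the outcome side as well; see Rytgaard et al. (2022) for continuous time. Doubly robust inference tolerates an inconsistent outcome regression, under rate conditions on auxiliary regressions (van der Laan 2014; Díaz 2019). Such conditions are unavailable when the outcomes are arbitrary constants.

More is known when selection occurs at a single time. Wang and Shah (2024) obtained root-$n$ inference from i.i.d. data with a sparse logistic propensity score and an arbitrary outcome regression. For Hölder classes in dimension $d$, Robins et al. (2009) showed that the root-$n$ rate requires the two smoothness indices to sum to at least $d/2$. Heng et al. (2026) studied design-based inference with unknown propensity scores. To our knowledge, no result identifies the censoring models that permit root-$n$ inference with unrestricted outcomes.

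### 1.3. Our contribution

We ask how much must be known about censoring if nothing is assumed about the outcomes. The answer depends on the censoring model only through its fat-shattering dimension $v(\gamma)$.

If $v(\gamma)=o(\gamma^{-2})$, we construct an estimator that is asymptotically Gaussian, uniformly over all finite populations. Its variance estimator is conservative by exactly the variance of the individual effects, as in Neyman's theory without censoring. If the condition fails, no estimator is uniformly centered Gaussian at the root-$n$ rate, and every valid test of Fisher's null is powerless against some effects of order $n^{-1/2}$. There is no logarithmic gap between the two statements.

The construction adapts an idea of Wang and Shah (2024): choose the augmentation in one fold to balance weighted outcomes from another. Balancing over general convex classes appears in Hirshberg and Wager (2021). We solve a balancing problem on every risk set, which keeps the augmentation predictable. The main technical step is a uniform bound with a linear offset. It controls both the imbalance and the limit of the augmentation, even when the uniform entropy integral of the model diverges.

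Section 2 gives the framework and Section 3 the estimator. Section 4 studies its randomization distribution, and Section 5 proves that the condition is necessary. Section 6 treats the logrank test and superpopulation efficiency. Section 7 concludes. All proofs are in the Supplementary Material.

## 2. Framework, notation and assumptions

### 2.1. Potential event times, states and censoring times

There are $n$ units, and follow-up ends at time 1. Under arm $z\in\{0,1\}$, unit $i$ has a potential event time $T_i(z)\in(0,\infty]$ and a measurable state path $t\mapsto X_i(z,t)$ in a standard Borel space $\mathcal X$. The baseline state $X_i(1,0)=X_i(0,0)$ is unaffected by treatment. Later states may record current biomarkers or the entire history. The event times and state paths are fixed.

The assignment $Z_i$ and the potential censoring times $C_i(z)$ are random. Put $U_i(z)=\min\{T_i(z),1\}$. We observe $Z_i$ and, for the assigned arm, the time $\min(U_i,C_i)$, the state path up to that time, and the indicator of complete follow-up $\Delta_i=1(C_i\ge U_i)$. If $\Delta_i=1$, we also see whether $T_i\le1$.

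### 2.2. Treatment assignment and censoring mechanisms

Let $\mathcal F$ be a known convex class of measurable functions $\mathcal X\to[-1,1]$, with $\mathcal F=-\mathcal F$ and $1\in\mathcal F$. Any bounded model can be rescaled and enlarged to this form. For measurability, we assume that every member is a pointwise limit from a fixed countable subclass. Fix $\pi\in(0,1/2]$ and a known $B>0$.

**Assumption 1.** The $Z_i$ are independent, with known probabilities $p_{iz}=\mathrm{pr}(Z_i=z)\ge\pi$.

**Assumption 2.** The pairs $(C_i(1),C_i(0))$ are independent across units and independent of the assignments. For $t\le U_i(z)$,
$$\mathrm{pr}\{C_i(z)\ge t\}=\exp\Big\{-\int_0^t g_z(s,X_i(z,s))\,ds\Big\},$$
where the unknown functions $g_z\ge0$ satisfy
$$g_z(t,\cdot)\in B\mathcal F,\qquad g_z(t,\cdot)-g_z(s,\cdot)\in B|t-s|\mathcal F\qquad(0\le s,t\le1).$$

The state may predict the event time arbitrarily well, so censoring can be strongly informative. Assumption 2 says that dropout responds to the recorded state through a function in the model, and that this function is Lipschitz in time. We call a finite population together with such a censoring mechanism a *configuration*.

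### 2.3. Treatment effects and null hypotheses

Let $a:(0,\infty]\to[-1,1]$ be a measurable score function that is constant on $(1,\infty]$. The individual and average effects are
$$\tau_i=a(T_i(1))-a(T_i(0)),\qquad \tau=\frac1n\sum_{i=1}^n\tau_i .$$
The score $1(t>t_0)$, with $t_0\le 1$, gives a difference in survival proportions. The score $\min(t,1)$ gives a difference in restricted mean survival times.

Fisher's null $H_F$ states that $T_i(1)=T_i(0)$ for all $i$. Neyman's null $H_N$ states that the curves $S_z(t)=n^{-1}\sum_i1\{T_i(z)>t\}$ agree on $[0,1]$. Neither restricts the effect of treatment on states or censoring.

### 2.4. The size of the censoring model

Points $x_1,\dots,x_m$ are *$\gamma$-shattered* if, for every $\zeta\in\{\pm1\}^m$, some $f\in\mathcal F$ satisfies $\zeta_if(x_i)\ge\gamma$ for all $i$. The fat-shattering dimension $v(\gamma)$ is the supremum of such $m$.

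Let $H(\varepsilon)$ be the logarithm of the largest size of a subset of $\mathcal F$ that is $\varepsilon$-separated in $L^2(Q)$ for some finitely supported probability measure $Q$. Define
$$b_n=n\int_0^1\min\{v(\gamma)/n,1\}^{3/4}d\gamma,\qquad \tilde H(\varepsilon)=\sum_{j\ge0}2^jH(2^{3j/4}\varepsilon),$$
$$r_n=1+b_n+\inf_{\varepsilon>0}\{n\varepsilon^2+\tilde H(\varepsilon)\},\qquad \kappa=n^{3/4}r_n^{-1/2}.$$
Here $b_n$ measures the cost of balancing, and the infimum measures the cost of estimating the hazard. Throughout, $K$ denotes constants that depend only on $B$ and $\pi$, unless indicated otherwise.

## 3. An adjusted estimator of the average effect

Fix an arm $z$ and suppress it in the notation. Write $a_i=a(T_i)$ and $I_i=1(Z_i=z)/p_{iz}$, and let
$$Y_i(t)=1(t\le C_i,\ t<U_i),\qquad N_i(t)=1(C_i\le t,\ C_i<U_i),$$
$$\lambda_i(t)=g(t,X_i(t)),\qquad w_i(t)=\exp\int_0^t\lambda_i,\qquad M_i(t)=N_i(t)-\int_0^tY_i\lambda_i .$$
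Assign the units independently and uniformly to three folds. Call them the pilot fold $\mathcal P$, the auxiliary fold $\mathcal A$ and the evaluation fold $\mathcal E$.

**Step 1.** From $\mathcal P$, compute an estimator $\hat g$ such that
$$\hat g(t,\cdot)\in2B\mathcal F,\qquad \mathbb E\sum_{i=1}^n\int_0^{U_i}(\hat g-g)^2(t,X_i(t))\,dt\le Kr_n. \tag{3.1}$$
Lemma A4 shows that least squares over a finite net achieves (3.1). Any other estimator satisfying (3.1) may be used. Define $\hat\lambda_i$ and $\hat w_i$ from $\hat g$.

**Step 2.** Let $\psi$ be Huber's function, equal to $u^2/2$ for $|u|\le2$ and to $2|u|-2$ otherwise. For $0<t<1$, maximize over $f\in\kappa\mathcal F$ the concave function
$$\hat J_t(f)=3\sum_{i\in\mathcal A:\,U_i>t}I_i\Delta_i\hat w_i(U_i)a_i\,f(X_i(t))-3\sum_{i\in\mathcal E}I_iY_i(t)\hat w_i(t)\,\psi\{f(X_i(t))\}. \tag{3.2}$$
Do the same at $t=0$, with the weight $I_iY_i\hat w_i$ in the second sum replaced by 1. Only finitely many values of $f$ enter (3.2), and we maximize over the closure of the set of such vectors. For a maximizer $\hat f_t$, put $\hat m_i(t)=\psi'\{\hat f_t(X_i(t))\}$. For units with positive weight in the second sum, this value is the same for all maximizers.

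**Step 3.** For $i\in\mathcal E$, set
$$\hat\varphi_{iz}=\hat m_i(0)+I_i\Big\{\Delta_i\hat w_i(U_i)a_i-\hat m_i(0)+\int_0^1\hat w_i\hat m_i\,(dN_i-Y_i\hat\lambda_i\,dt)\Big\}. \tag{3.3}$$

Rotate the roles of the folds cyclically, and treat both arms in this way. With $\hat\varphi_i=\hat\varphi_{i1}-\hat\varphi_{i0}$, define
$$\hat\tau=\frac1n\sum_i\hat\varphi_i,\qquad \hat\sigma^2=\frac1n\sum_i(\hat\varphi_i-\hat\tau)^2 .$$

Formula (3.3) has the usual augmented form; the difference lies in Step 2. The criterion takes its outcomes from $\mathcal A$ and its curvature from the current risk set of $\mathcal E$. Its first-order condition therefore balances the two folds over $\mathcal F$, which cancels the linear error of $\hat g$. It never uses future censoring in $\mathcal E$, so $\hat m_i(t)$ is predictable.

## 4. Randomization distribution of the adjusted estimator

### 4.1. A finite-sample bound

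**Theorem 1.** Under Assumptions 1 and 2, for every $n$ and every configuration,
$$\mathbb E|\hat\tau-\tau|\le K\big(n^{-1/2}+r_n/n\big).$$

By Markov's inequality, $\hat\tau\pm K(n^{-1/2}+r_n/n)/\alpha$ has coverage at least $1-\alpha$ in finite samples. For sharper intervals we turn to asymptotics.

### 4.2. Gaussian approximation and variance estimation

**Condition 1.** $\gamma^2v(\gamma)\to0$ as $\gamma\to0$.

Condition 1 concerns only the censoring model and places no restriction on the sequence of finite populations. It implies $r_n=o(\sqrt n)$. It holds whenever $\mathcal F$ is the symmetric convex hull of a class with a finite uniform entropy integral (Lemma A3). It thus covers Cox models for censoring with a Lipschitz baseline hazard and bounded covariates and coefficients of fixed dimension. It also covers additive models with components of bounded variation, and Hölder classes of order $\beta>d/2$ on $[0,1]^d$.

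To describe the limit, let $f_t^*$ maximize the finite population criterion
$$J_t(f)=\sum_{i:\,U_i>t}\big[a_if(X_i(t))-\psi\{f(X_i(t))\}\big]$$
over $\kappa\mathcal F$, in the sense of Step 2. The numbers $m_i^*(t)=\psi'\{f_t^*(X_i(t))\}$ are nonrandom. Define $\varphi_{iz}$ by (3.3) with $(w_i,\lambda_i,m_i^*)$ in place of their estimates, and put $\varphi_i=\varphi_{i1}-\varphi_{i0}$. With residuals $e_{iz}(t)=a(T_i(z))-m^*_{iz}(t)$, let
$$\sigma_n^2=\frac1n\sum_i\bigg[p_{i1}p_{i0}\Big\{\frac{e_{i1}(0)}{p_{i1}}+\frac{e_{i0}(0)}{p_{i0}}\Big\}^2+\sum_z\frac1{p_{iz}}\int_0^{U_i(z)}e_{iz}^2w_{iz}\lambda_{iz}\,dt\bigg],\qquad \omega_n^2=\frac1n\sum_i(\tau_i-\tau)^2 .$$

**Theorem 2.** Under Assumptions 1 and 2 and Condition 1, the following hold uniformly over all configurations.

(i) $\sqrt n(\hat\tau-\tau)=n^{-1/2}\sum_i(\varphi_i-\tau_i)+o_{\rm pr}(1)$. The $\varphi_i$ are independent and bounded by $K$, with means $\tau_i$ and average variance $\sigma_n^2$.

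(ii) The bounded Lipschitz distance between the law of $\sqrt n(\hat\tau-\tau)$ and $\mathcal N(0,\sigma_n^2)$ tends to zero.

(iii) $\hat\sigma^2=\sigma_n^2+\omega_n^2+o_{\rm pr}(1)$.

Suppose that $\sigma_n^2+\omega_n^2$ stays away from zero. Then the Wald interval $\hat\tau\pm z_{\alpha/2}\hat\sigma/\sqrt n$ has asymptotic coverage at least $1-\alpha$, and exactly $1-\alpha$ if $\omega_n\to0$. The excess $\omega_n^2$ is the same as without censoring.

## 5. Inference under violation of Condition 1

The next theorem is a quantitative form of the nonidentifiability of dependent censoring (Tsiatis 1975).

**Theorem 3.** Suppose that $a$ is not constant and $v(\gamma)\ge n$. There are two prior distributions on configurations that induce the same law of the observed data and have the following properties.

(i) Under the first, $H_F$ holds.

(ii) Under the second, $\tau_i\ge0$ for all $i$, and $n\tau=c_1\,\mathrm{Bin}(n,\rho)$ with $\rho\ge c_2\gamma$.

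The constants $c_1,c_2>0$ depend only on $a$ and $B$. In particular, every estimator has worst-case mean absolute error at least $c_1c_2\gamma/2$.

Combining Theorems 1–3 gives our main result.

**Theorem 4.** Fix $\mathcal F$, $B$, the assignment probabilities, a nonconstant score $a$ and a level $\alpha\in(0,1)$. Under Assumptions 1 and 2, the following are equivalent.

(a) Condition 1 holds.

(b) For some estimator $\tilde\tau$, the bounded Lipschitz distance between the law of $\sqrt n(\tilde\tau-\tau)$ and a centered Gaussian law tends to zero uniformly over configurations. The Gaussian variance may depend on the configuration but is uniformly bounded.

(c) Some sequence of tests has worst-case size at most $\alpha+o(1)$ under $H_F$ and has the following property. For every $h>0$, its minimum power over configurations with all $\tau_i\ge0$ and $\tau\ge h/\sqrt n$ has lower limit greater than $\alpha$.

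Moreover, for each $q\ge2$, the minimax mean absolute error for $\tau$ is $O(n^{-1/q})$ if and only if $v(\gamma)=O(\gamma^{-q})$. In that case $\hat\tau$ attains this rate.

Table 1 applies the results to Hölder balls on $[0,1]^d$, for which $v(\gamma)\asymp\gamma^{-d/\beta}$. No distribution or density is assumed for the states. Bounded affine functions on the unit ball of an infinite-dimensional Hilbert space have $v(\gamma)\asymp\gamma^{-2}$ and behave as in the middle row.

*Table 1: Hölder models for the censoring hazard.*

| Smoothness | Attainable error | Centered Gaussian limit at rate $\sqrt n$ |
|---|---|---|
| $\beta>d/2$ | $n^{-1/2}$ | Attained by $\hat\tau$ |
| $\beta=d/2$ | $n^{-1/2}$ | Impossible |
| $\beta<d/2$ | $n^{-\beta/d}$, and no better | Impossible |

## 6. Extensions to the logrank test and superpopulation inference

### 6.1. An adjusted logrank test

Let $S=(S_1+S_0)/2$, and suppose that $S(1)\ge s_0$ for a known $s_0>0$. The logrank scores of Peto and Peto (1972), rescaled to $[-1,1]$, are
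$$a(t)=\frac{1(t\le1)+\log S(\min\{t,1\})}{\max\{1,\log(1/s_0)\}} .$$
They depend on the unknown $S$. In each rotation, estimate $S(t)$ by
$$\hat S(t)=\frac{3}{2n}\sum_z\sum_{i\in\mathcal P}I_{iz}\Delta_i\hat w_{iz}(U_i)1(T_i>t),$$
truncated to $[s_0,1]$. Use the resulting scores $\hat a$ for both arms in Steps 2 and 3, and put $\mathrm{ALR}=\sqrt n\,\hat\tau/\hat\sigma$.

**Theorem 5.** Suppose that Assumptions 1 and 2 and Condition 1 hold, and that $\sigma_n^2+\omega_n^2$ stays away from zero. Under $H_F$, $\mathrm{ALR}$ converges in distribution to $\mathcal N(0,1)$. Under $H_N$, $\limsup_n\mathrm{pr}(|\mathrm{ALR}|>z_{\alpha/2})\le\alpha$.

This gives the adjustment for continuous covariates that Li and Small (2023) asked for. It also allows post-treatment covariates and Neyman's null.

### 6.2. Superpopulation efficiency

Now let the units, including their state paths, be i.i.d. from a fixed law. Let $a$ and $g_z$ be fixed, and let $p_{iz}$ be a fixed function of the baseline state. Put
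$$m_z(t,x)=\mathbb E\{a(T(z))\mid X(z,t)=x,\ U(z)>t\},$$
and define $\varphi_i^0$ as $\varphi_i$ with $m_z(t,X_i(z,t))$ in place of $m^*_{iz}(t)$.

**Theorem 6.** Suppose that Assumptions 1 and 2 hold given the units, and that Condition 1 holds. Suppose also that the span of $\mathcal F$ is dense in $L^1(Q)$ for every probability measure $Q$. Then
$$\sqrt n(\hat\tau-\mathbb E\tau_1)=n^{-1/2}\sum_i(\varphi_i^0-\mathbb E\tau_1)+o_{\rm pr}(1).$$
Every class satisfying Condition 1 can be enlarged to one that satisfies both Condition 1 and the density requirement.

When the state is the whole observed history, $\varphi_i^0-\mathbb E\tau_1$ is the efficient influence function under coarsening at random (Robins and Rotnitzky 1992). Efficiency therefore needs no smoothness, sparsity or Markov property of the outcome process.

## 7. Conclusion and Discussion

We characterized the convex censoring models under which Neyman-type inference is possible with arbitrary event times and covariate histories. One estimator works for all of these models, and it attains the optimal polynomial rate for larger ones.

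The theory requires a known model, independent assignments, and hazards that are bounded and Lipschitz in time. It therefore does not contain the results of Li and Small (2023), who allow an arbitrary common censoring distribution. We do not know whether the regularity in time can be dropped. Step 2 is a convex program, but our general construction for Step 1 is not computationally efficient, and we have not studied numerical performance.

# Supplementary Material

Appendix A1 gives uniform bounds over $\mathcal F$. Appendix A2 proves Theorems 1 and 2, Appendix A3 proves Theorems 3 and 4, and Appendix A4 proves Theorems 5 and 6. Constants $K_c$ may also depend on $c$.

## A1. Uniform bounds over the censoring model

### A1.1. Lemmas

Fix $m\le n$ points $x_i$, and write $f_i=f(x_i)$ and $\|f\|_1=\sum_i|f_i|$. Let the $\zeta_i$ be independent uniform signs. Offset processes were used by Liang et al. (2015) and, for binary classes, by Zhivotovskiy and Hanneke (2018).

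**Lemma A1.** For $c\in(0,1]$ and $k\in\{1,2\}$,
$$\mathbb E\sup_{f\in\mathcal F}\sum_i(\zeta_i-c)(f_i^+)^k\le K_cb_n .$$

**Lemma A2.** Let the $\xi_i$ be independent with $|\xi_i|\le L$, where $L\ge1$, and let $c\in(0,1]$.

(i) If $h$ is 2-Lipschitz and $h(0)=0$, then
$$\mathbb E\sup_{f\in\kappa\mathcal F}\Big\{\Big|\sum_i(\xi_i-\mathbb E\xi_i)h(f_i)\Big|-c\|f\|_1\Big\}\le K_{c,L}\,\kappa b_n .$$

(ii) If $\mathbb E\xi_i\ge c$ for all $i$, then $\mathbb E\sup_{f\in\mathcal F}\sum_i(c/2-\xi_i)f_i^2\le K_{c,L}b_n$.

**Lemma A3.**

(i) If the points are $\gamma$-shattered, then for every $\zeta$ some $f\in\mathcal F$ has $f_i=\gamma\zeta_i$ for all $i$.

(ii) $v(\gamma)\le8H(\gamma)$. If $v$ is finite everywhere, then $H(\varepsilon)\le K\sup_{\gamma\ge c\varepsilon}(\gamma/\varepsilon)v(\gamma)$, with absolute constants $K,c>0$.

(iii) Condition 1 implies $r_n=o(\sqrt n)$. If $v(\gamma)=O(\gamma^{-q})$ with $q\ge2$, then $r_n=O(n^{1-1/q})$.

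(iv) Suppose that $\mathcal F$ is the symmetric convex hull of a class $\mathcal F_0$ whose uniform $L^2$ covering numbers $D(u)$ satisfy $\int_0^1\sqrt{\log 2D(u)}\,du<\infty$. Then Condition 1 holds.

### A1.2. Proofs of the lemmas

*Proof of Lemma A1.* Put $\eta=c/8$ and fix $u\in(0,1)$. Each $f$ defines a partial labeling: index $i$ has label 1 if $f_i>u$, label 0 if $f_i\le(1-\eta)u$, and no label otherwise. Say that a family of partial labelings shatters a set of indices if all binary patterns occur on that set. If $f$ and $f'$ realize opposite patterns, then $(f-f')/2\in\mathcal F$ realizes the corresponding signs with margin $\eta u/2$. Hence shattered sets have size at most $d=\min\{v(\eta u/2),n\}$.

First, we complete the labelings by the halving argument of Alon et al. (2021). For a family $\mathcal L$, let $s(\mathcal L)$ count its shattered sets, including the empty set when $\mathcal L\neq\emptyset$. Let $\mathcal L_{iy}$ consist of the members with label $y$ at $i$. Then
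$$s(\mathcal L)\ge s(\mathcal L_{i0})+s(\mathcal L_{i1}).$$
Indeed, a set shattered by either subfamily omits $i$. If both shatter it, then $\mathcal L$ also shatters its union with $\{i\}$.

Given $f$, start from the full family and scan $i=1,\dots,m$. Guess the label $y$ with the larger $s(\mathcal L_{iy})$, breaking ties by a fixed rule. If $f$ has label $1-y$, correct the guess and replace $\mathcal L$ by $\mathcal L_{i,1-y}$. Each correction at least halves $s(\mathcal L)$, and the labeling of $f$ stays in $\mathcal L$. So there are at most $\log_2\Phi(d)$ corrections, where $\Phi(x)=\sum_{j\le x}\binom nj$. Their positions determine the output.

Now apply the bound $\log\Phi(x)\le Kn\min(x/n,1)^{7/8}$ twice. We obtain a family $\mathcal S_u$ of index sets with $\log|\mathcal S_u|\le Kn(d/n)^{3/4}$, such that each $f$ has some $S\in\mathcal S_u$ with
$$\{i:f_i>u\}\subset S\subset\{i:f_i>(1-\eta)u\}.$$

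Second, let $\Xi_u=\max_{S\in\mathcal S_u}\sum_{i\in S}(\zeta_i-c/4)$. Since $\mathbb E\exp\{(c/2)(\zeta_i-c/4)\}\le1$, we have $\mathbb E\Xi_u\le(2/c)\log|\mathcal S_u|$. With $\nu_f(u)=\#\{i:f_i>u\}$,
$$\sum_{i:f_i>u}\zeta_i\le\sum_{i\in S}\zeta_i+|S|-\nu_f(u)\le\Xi_u+(1+c/4)\,\nu_f((1-\eta)u)-\nu_f(u).$$
Integrating against $ku^{k-1}du$ gives
$$\sum_i\zeta_i(f_i^+)^k\le\int_0^1\Xi_u\,ku^{k-1}du+\{(1+c/4)(1-\eta)^{-2}-1\}\sum_i(f_i^+)^k .$$
The factor in braces is at most $c$. The integral does not depend on $f$. After the substitution $\gamma=\eta u/2$, its mean is at most $K_cb_n$. ∎

*Proof of Lemma A2.* We use the contraction inequality in the form of Meir and Zhang (2003). For any function $A$ and any $L'$-Lipschitz maps $h_i$,
$$\mathbb E\sup_\theta\Big\{A(\theta)+\sum_i\zeta_ih_i(y_i(\theta))\Big\}\le\mathbb E\sup_\theta\Big\{A(\theta)+L'\sum_i\zeta_iy_i(\theta)\Big\}.$$

For (i), treat the two signs of the sum separately; each supremum is nonnegative because $0\in\mathcal F$. Symmetrization, followed by contraction given the $\xi_i$, bounds each expectation by
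$$2\,\mathbb E\sup_{f\in\kappa\mathcal F}\Big\{\sum_i\zeta_i\xi_ih(f_i)-\frac c2\|f\|_1\Big\}\le4L\kappa\,\mathbb E\sup_{f\in\mathcal F}\Big\{\sum_i\zeta_if_i-\frac c{4L}\|f\|_1\Big\}.$$
Split $f$ into positive and negative parts and apply Lemma A1 with $k=1$.

For (ii), the sum is at most $\sum_i(\mathbb E\xi_i-\xi_i)f_i^2-(c/2)\sum_if_i^2$. Symmetrize, contract in the variables $f_i^2$, and apply Lemma A1 with $k=2$. ∎

*Proof of Lemma A3.* (i) Choose one shattering vector for each sign pattern. Their convex hull has support function at least $\gamma\|\cdot\|_1$, so it contains $[-\gamma,\gamma]^m$.

(ii) There are at least $e^{m/8}$ sign vectors at mutual Hamming distance at least $m/4$. This gives the first inequality.

For any class $F$, let $V(F,t)$ be the largest size of a set on which, for some function $h$, members of $F$ realize all patterns of the alternatives $f\le h$ and $f\ge h+t$. Theorem 1.3 of Rudelson and Vershynin (2006) states the following. If $V(F,2t)\le V(F,t)/2$ for all $t>0$, then the entropy of $F$ at scale $\varepsilon$, defined as in Section 2.4, is at most $KV(F,c\varepsilon)$.

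We enlarge $\mathcal F$ to meet this hypothesis. As in the proof of Lemma A1, $V(\mathcal F,t)\le v(t/2)$. Put $k_{-2}=0$ and $k_j=\max\{2k_{j-1},v(2^{-j-2})\}$ for $j\ge-1$. Adjoin to $\mathcal X$ disjoint blocks of $k_j$ new points. Let $F$ consist of the members of $\mathcal F$, extended by zero, and all $\{0,2^{-j}\}$-valued functions supported on block $j$.

No member of $F$ is nonzero on two parts of this domain. At each point one of the two alternatives excludes the value zero, so a shattered set lies within one part. Hence $V(F,t)=k_j$ for $2^{-j-1}<t\le2^{-j}$, and $V(F,t)=0$ for $t>2$. The hypothesis holds, and $V(F,t)\le4\sup_{\gamma\ge t/4}(\gamma/t)v(\gamma)$. The entropy of $F$ dominates $H$, which proves the second inequality.

(iii) Under Condition 1, part (ii) gives $\varepsilon^2H(\varepsilon)\to0$. Dominated convergence in $j$ then gives $\varepsilon^2\tilde H(\varepsilon)\to0$. Taking $\varepsilon=\eta n^{-1/4}$ with $\eta$ arbitrarily small shows that the infimum in $r_n$ is $o(\sqrt n)$. Also,
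$$\frac{b_n}{\sqrt n}=\int_0^{\sqrt n}\min\{v(u/\sqrt n)/n,1\}^{3/4}du\to0,$$
because the integrand tends to zero and is bounded by a multiple of $\min(u^{-3/2},1)$.

If $v(\gamma)=O(\gamma^{-q})$, then $H$ and $\tilde H$ are $O(\varepsilon^{-q})$. The infimum is then $O(n^{q/(q+2)})$, and $b_n=O(n^{1-1/q})$. Finally, $q/(q+2)\le1-1/q$ for $q\ge2$.

(iv) Take $m$ points that are $\gamma$-shattered. Let $\Pi$ project $\mathbb R^m$ onto the orthogonal complement of an $\varepsilon$-net of $\mathcal F_0$ of size at most $D(\varepsilon)$. By (i), $\gamma\,\zeta'\Pi\zeta\le\sup_{f\in\mathcal F_0}|\zeta'\Pi f|$. Taking expectations and using Dudley's entropy bound gives
$$\gamma\{m-D(\varepsilon)\}\le K\sqrt m\int_0^\varepsilon\sqrt{\log 2D(u)}\,du .$$
So either $m\le2D(\varepsilon)$, or $\gamma\sqrt m$ is at most $2K$ times the integral. Let $\gamma\to0$ and then $\varepsilon\to0$. ∎

## A2. Randomization distribution of the adjusted estimator

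### A2.1. Lemmas

Fix one arm and one rotation. For use in Theorem 5, we allow Steps 2 and 3 to use scores $\hat a_i=\hat a(T_i)$. Here $\hat a$ is computed from $\mathcal P$ and satisfies
$$|\hat a|\le1,\qquad \mathbb E\sum_{i=1}^n(\hat a_i-a_i)^2\le Kr_n. \tag{A1}$$
In Theorems 1 and 2, $\hat a=a$. Let $\ell_t$ be the derivative of $\hat J_t$ at $\hat f_t$. For $t>0$,
$$\ell_t(f)=3\sum_{i\in\mathcal A:\,U_i>t}I_i\Delta_i\hat w_i(U_i)\hat a_if(X_i(t))-3\sum_{i\in\mathcal E}I_iY_i(t)\hat w_i(t)\hat m_i(t)f(X_i(t)).$$
All bounds in this appendix are uniform over $t$ and over configurations.

**Lemma A4.** There is an estimator computed from $\mathcal P$ that satisfies (3.1).

**Lemma A5.** For $t\in[0,1)$:

(i) $\mathbb E\sup_{f\in\mathcal F}|\ell_t(f)|\le2n/\kappa+Kr_n$.

(ii) Under Condition 1, $\mathbb E\sum_{i:U_i>t}\{\hat m_i(t)-m_i^*(t)\}^2=o(n)$.

**Lemma A6.** We have
$$\sum_{i\in\mathcal E}(\hat\varphi_{iz}-\varphi_{iz})=\sum_{i\in\mathcal E}I_i\Delta_iw_i(U_i)(\hat a_i-a_i)+\mathrm{Rem},\qquad \mathbb E|\mathrm{Rem}|\le K(\sqrt n+r_n).$$
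Under Condition 1, $\mathbb E|\mathrm{Rem}|=o(\sqrt n)$ and $\mathbb E\sum_{i\in\mathcal E}(\hat\varphi_{iz}-\varphi_{iz})^2=o(n)$.

### A2.2. Proofs of the lemmas

*Proof of Lemma A4.* As in Rakhlin et al. (2017), we build a net on one subsample and select from it on another. Split $\mathcal P$ into $\mathcal P'$ and $\mathcal P''$ by fair coins. For a function $h(t,x)$, write $h_i(t)=h(t,X_i(t))$ and
$$\|h\|^2=\sum_{i=1}^n\int_0^{U_i}h_i^2,\qquad \|h\|_{\rm in}^2=\sum_{i\in\mathcal P',\,Z_i=z}\int Y_ih_i^2,\qquad \|h\|_{\rm out}^2=\sum_{i\notin\mathcal P'}\int_0^{U_i}h_i^2 .$$
At each $t$, apply Lemma A2(ii) to the units with $U_i>t$. Do this once with $\xi_i=1(i\in\mathcal P',Z_i=z)Y_i(t)$, whose mean is at least $\pi e^{-B}/6$, and once with $\xi_i=1(i\notin\mathcal P')$. Integrating over $t$ gives a variable $R$ with $\mathbb ER\le Kb_n$ such that
$$\|h\|^2\le K\min(\|h\|_{\rm in}^2,\|h\|_{\rm out}^2)+R \tag{A2}$$
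whenever $h(t,\cdot)\in3B\mathcal F$ for all $t$.

First, we build the net. Under any probability measure, $\mathcal F$ has an $L^2$ $\varepsilon$-net of at most $e^{H(\varepsilon)}$ of its members. This is because a strictly separated finite family stays separated under a large empirical sample.

With $t_j=2^{-j}\lfloor2^jt\rfloor$, write
$$g(t,\cdot)=g(0,\cdot)+\sum_{j\ge1}\{g(t_j,\cdot)-g(t_{j-1},\cdot)\}.$$
On each dyadic interval of length $2^{-j}$, the $j$th term is $B2^{-j}$ times a fixed member of $\mathcal F$. The seminorm $\|\cdot\|_{\rm in}$ is the $L^2$ norm of an observed measure on $[0,1)\times\mathcal X$ with mass at most $n$. Condition this measure on the interval, and approximate the member of $\mathcal F$ to accuracy $2^{3j/4}\varepsilon$. Use the zero function when this accuracy is at least 1 or the interval has no mass.

The resulting set $\mathcal G$ has $\log|\mathcal G|\le\tilde H(\varepsilon)$, and its members lie in $2B\mathcal F$ at each $t$. Since $\sum_{j\ge0}2^{-j/4}<7$, some $g^\circ\in\mathcal G$ has $\|g^\circ-g\|_{\rm in}\le7B\varepsilon\sqrt n$.

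Second, let $\hat g$ minimize $\sum_{i\in\mathcal P'',Z_i=z}(\int Y_i\tilde g_i^2\,dt-2\int\tilde g_i\,dN_i)$ over $\tilde g\in\mathcal G$. With $h=\tilde g-g$, the criterion minus its value at $g$ is
$$L(h)=\sum_{i\notin\mathcal P'}L_i(h),\qquad L_i(h)=1(i\in\mathcal P'',Z_i=z)\Big(\int Y_ih_i^2\,dt-2\int h_i\,dM_i\Big).$$
Condition on $\mathcal P'$ and its data, and let $\bar L(h)$ be the conditional mean of $L(h)$. Then $\|h\|^2_{\rm out}/K\le\bar L(h)\le\|h\|^2$. The $L_i$ are independent and bounded, with $\mathbb EL_i^2\le K\mathbb EL_i$. Hence $\mathbb E\exp\{\pm\theta(L-\bar L)\}\le\exp(\theta\bar L/2)$ for a small constant $\theta>0$.

It follows that $\Xi=\max_{\mathcal G}(|L-\bar L|-\bar L/2)$ has conditional mean at most $K\log(2|\mathcal G|)$. By minimality,
$$\tfrac12\bar L(\hat g-g)\le L(\hat g-g)+\Xi\le\tfrac32\bar L(g^\circ-g)+2\Xi .$$
Applying (A2) to $\hat g-g$ and to $g^\circ-g$ gives
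$$\mathbb E\|\hat g-g\|^2\le K\{1+b_n+n\varepsilon^2+\tilde H(\varepsilon)\}.$$
Choose $\varepsilon$ to attain the infimum in $r_n$ within 1. ∎

For the next two proofs, put $\delta_i=\hat\lambda_i-\lambda_i$ and $d_i=\int_0^{U_i}|\delta_i|+|\hat a_i-a_i|$. By (3.1) and (A1), $\mathbb E\sum_id_i^2\le Kr_n$. Also, $|\hat w_i(t)-w_i(t)|\le Kd_i$ for $t\le U_i$.

*Proof of Lemma A5.* Regard $f$ as the vector $f_i=f(X_i(t))$ over all units with $U_i>t$. By compactness, $\hat f_t$ extends to such a vector in the closure of $\kappa\mathcal F$.

First, we show that for each $c\in(0,1]$ there is $R_c\ge0$ with $\mathbb ER_c\le K_cr_n$ and
$$|\hat J_t(f)-J_t(f)|\le c\|f\|_1+\kappa R_c\qquad(f\in\kappa\mathcal F). \tag{A3}$$
We have $|\psi(u)|\le2|u|$ and $|f_i|\le\kappa$. So replacing $(\hat w,\hat a)$ by $(w,a)$ changes $\hat J_t(f)$ by at most
$$K\sum_id_i|f_i|\le\frac c2\|f\|_1+K_c\kappa\sum_id_i^2 .$$
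After this replacement, the coefficients of $f_i$ and $-\psi(f_i)$ are bounded and independent across units, with means $a_i$ and 1. Two applications of Lemma A2(i), each with offset $c/4$, prove (A3).

Second, $\psi(u)\ge2|u|-2$ gives $J_t(f)\le2n-\|f\|_1$. Both criteria vanish at zero. Hence $\|f_t^*\|_1\le2n$, and (A3) gives
$$0\le\hat J_t(\hat f_t)\le2n-\tfrac12\|\hat f_t\|_1+\kappa R_{1/2}. \tag{A4}$$
The first-order condition and the inequality $u\psi'(u)\ge\psi(u)$ give
$$\ell_t(f)\le\ell_t(\hat f_t)\le\hat J_t(\hat f_t)\qquad(f\in\kappa\mathcal F).$$
Since $\mathcal F$ is symmetric, dividing by $\kappa$ and using (A4) proves (i).

Third, put $\Psi(u,u')=\psi(u)-\psi(u')-\psi'(u')(u-u')$. As $\psi'$ is nondecreasing and 1-Lipschitz,
$$\Psi(u,u')\ge\tfrac12\{\psi'(u)-\psi'(u')\}^2. \tag{A5}$$
We use the first-order condition for $f_t^*$, then (A3) and the optimality of $\hat f_t$:
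$$\tfrac12\sum_i\{\hat m_i(t)-m_i^*(t)\}^2\le J_t(f_t^*)-J_t(\hat f_t)\le c(\|f^*_t\|_1+\|\hat f_t\|_1)+2\kappa R_c .$$
By (A4), the right side has mean at most $6cn+K_c\kappa r_n$. Under Condition 1, $\kappa r_n=n^{3/4}r_n^{1/2}=o(n)$. Since $c$ is arbitrary, (ii) follows. ∎

*Proof of Lemma A6.* Put $D_i=\int_0^{U_i}\delta_i$ and $V_i=I_i\Delta_iw_i(U_i)\hat a_i$. Both are bounded, and $\hat w_i(U_i)=w_i(U_i)e^{D_i}$. Subtracting the definitions gives $\mathrm{Rem}=A_1+A_2+A_3$, where
$$A_1=\sum_{\mathcal E}(1-I_i)\{\hat m_i(0)-m_i^*(0)\},\qquad A_2=\sum_{\mathcal E}I_i\int(\hat w_i\hat m_i-w_im_i^*)\,dM_i,$$
$$A_3=\sum_{\mathcal E}V_i(e^{D_i}-1)-\sum_{\mathcal E}I_i\int Y_i\hat w_i\hat m_i\delta_i\,dt .$$

First, condition on the folds and on the data of $\mathcal P$ and $\mathcal A$. Then $\hat m_i(0)$ is fixed, so $A_1$ is a sum of independent centered terms. Condition further on the assignments. Because the event times and state paths are fixed, $\hat m_i(t)$ depends on the remaining randomness only through the indicators $Y_j(t)$, $j\in\mathcal E$. It is therefore predictable, and $A_2$ is a sum of integrals against orthogonal martingales. Thus
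$$\mathbb EA_1^2+\mathbb EA_2^2\le K(\Gamma+r_n),$$
$$\Gamma=\mathbb E\sum_i\{\hat m_i(0)-m_i^*(0)\}^2+\int_0^1\mathbb E\sum_{i:U_i>t}\{\hat m_i(t)-m_i^*(t)\}^2dt .$$
We always have $\Gamma\le32n$. Under Condition 1, Lemma A5(ii) gives $\Gamma=o(n)$.

Second, the definition of $\ell_t$ gives
$$A_3=\sum_{\mathcal E}V_i(e^{D_i}-1)-\sum_{\mathcal A}V_ie^{D_i}D_i+\frac13\int_0^1\ell_t\{(\hat g-g)(t,\cdot)\}\,dt .$$
Since $(\hat g-g)(t,\cdot)\in3B\mathcal F$, Lemma A5(i) bounds the mean absolute value of the last term by $K(n/\kappa+r_n)$. The first two terms together differ from
$$\sum_{\mathcal E}V_iD_i-\sum_{\mathcal A}V_iD_i \tag{A6}$$
by at most $K\sum_iD_i^2$, which has mean at most $Kr_n$.

To bound (A6), condition on $\mathcal P$, the pilot estimates, and all assignments and censoring times. The $V_iD_i$ are then fixed, and the units outside $\mathcal P$ fall into $\mathcal E$ or $\mathcal A$ by independent fair coins. So (A6) has second moment at most $Kr_n$.

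Since $r_n\ge1$, we conclude that
$$\mathbb E|\mathrm{Rem}|\le K(\sqrt\Gamma+r_n+n/\kappa).$$
Now $n/\kappa=(r_n\sqrt n)^{1/2}$ is at most $\sqrt n+r_n$, and it is $o(\sqrt n)$ under Condition 1. This proves both claims about $\mathrm{Rem}$.

Finally,
$$|\hat\varphi_{iz}-\varphi_{iz}|\le K\Big\{d_i+|\hat m_i(0)-m_i^*(0)|+I_i\int|\hat m_i-m_i^*|\,(dN_i+Y_i\,dt)\Big\}.$$
The measure $dN_i+Y_i\,dt$ has mass at most 2. By the Cauchy–Schwarz inequality and predictability, the sum of squares over $\mathcal E$ has mean at most $K(r_n+\Gamma)$. ∎

### A2.3. Proofs of the theorems

*Proof of Theorems 1 and 2.* Direct integration gives $\Delta_iw_i(U_i)=1-\int w_i\,dM_i$. Therefore
$$\varphi_{iz}-a(T_i(z))=(I_{iz}-1)e_{iz}(0)-I_{iz}\int w_{iz}e_{iz}\,dM_{iz}.$$
The integrals have mean zero given $Z_i$, and $I_{i1}I_{i0}=0$. Also, $\mathbb E\{Y_i(t)w_i(t)\}=1$ for $t<U_i$, and
$$(I_{i1}-1)e_{i1}(0)-(I_{i0}-1)e_{i0}(0)=(Z_i-p_{i1})\{e_{i1}(0)/p_{i1}+e_{i0}(0)/p_{i0}\}.$$
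So the $\varphi_i$ are independent and bounded, with means $\tau_i$ and average variance $\sigma_n^2$.

Summing Lemma A6 over arms and rotations, with $\hat a=a$, proves Theorem 1 and Theorem 2(i). For (ii), take any sequence of configurations and pass to a subsequence on which $\sigma_n$ converges. Apply Lindeberg's theorem if the limit is positive, and Chebyshev's inequality if it is zero.

For (iii), Lemma A6 and $\hat\tau-\tau=o_{\rm pr}(1)$ give $\hat\sigma^2=n^{-1}\sum_i(\varphi_i-\tau)^2+o_{\rm pr}(1)$. This average has mean $\sigma_n^2+\omega_n^2$ and variance $O(1/n)$. ∎

## A3. Necessity of the condition on the censoring model

*Proof of Theorem 3.* Choose times $t_0,t_1$ with $c_1=a(t_1)-a(t_0)>0$, and put $s=\min(t_0,t_1)\in(0,1]$. Give unit $i$ the constant state $x_i$ in both arms, where $x_1,\dots,x_n$ are $\gamma$-shattered. Let $T_i(z)=t_{y_i(z)}$ with $y_i(z)\in\{0,1\}$.

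Under both priors, draw independent uniform signs $\zeta_i$. By Lemma A3(i), take $f\in\mathcal F$ with $f(x_i)=\gamma\zeta_i$, and set
$$g_0=0,\qquad g_1(t,x)=B(s-t)^+\{1-f(x)\}/2 .$$
Assumption 2 holds because $(1-f)/2\in\mathcal F$. Censoring occurs only before time $s$. A treated unit with $\zeta_i=\pm1$ escapes it with probability $G_\pm=\exp\{-Bs^2(1\mp\gamma)/4\}$. Put $\rho=(G_+-G_-)/4$, so that $\rho\ge c_2\gamma$.

The remaining draws are independent across units. Under the first prior, $y_i(1)=y_i(0)$ is a fair coin independent of $\zeta_i$. Under the second,
$$\mathrm{pr}\{y_i(1)=1\mid\zeta_i=1\}=\frac{1-G_-}2,\qquad \mathrm{pr}\{y_i(1)=1\mid\zeta_i=-1\}=\frac{1+G_+}2,$$
and $y_i(0)$ is $y_i(1)$ times an independent Bernoulli variable with mean $1/(1+2\rho)$. Then $y_i(1)\ge y_i(0)$, and their means are $1/2+\rho$ and $1/2$. This gives (i) and (ii).

Under either prior, the observations are independent across units. A control unit shows a fair coin. A treated unit has the same censoring time distribution under both priors. It is uncensored with $y_i(1)=1$ with probability $(G_++G_-)/4$ under both, because
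$$G_+(1-G_-)+G_-(1+G_+)=G_++G_- .$$
Hence the observed data have the same law. Writing $\mathbb E_1$ and $\mathbb E_2$ for the two priors, any estimator satisfies
$$\mathbb E_1|\tilde\tau|+\mathbb E_2|\tilde\tau-\tau|\ge\mathbb E_2\tau=c_1\rho. \qquad∎$$

*Proof of Theorem 4.* Theorem 2 shows that (a) implies (b).

To obtain (c) from (a), take an independent standard Gaussian variable $W$ and reject when
$$\sqrt n\hat\tau+W>z_\alpha(\hat\sigma^2+1)^{1/2}.$$
The variable $W$ only serves to cover degenerate populations. Under $H_F$ we have $\omega_n=0$, so the size tends to $\alpha$ uniformly. Under the alternatives, $\omega_n^2\le2\tau$. Along any subsequence with $\sqrt n\tau\to\infty$, the power tends to 1. Along any subsequence with $\sqrt n\tau$ bounded, $\omega_n\to0$, and the power is
$$\mathrm{pr}\{W+\sqrt n\tau(\sigma_n^2+1)^{-1/2}>z_\alpha\}+o(1).$$
Since $\sigma_n\le K$, this proves (c).

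Now suppose that (a) fails. Then there are $b>0$ and $\gamma_k\to0$ with $v(\gamma_k)\ge n_k:=\lfloor b/\gamma_k^2\rfloor$. Apply Theorem 3 with $n=n_k$. Here $n\rho\to\infty$ and $\sqrt n\rho$ stays away from zero. So for some $h>0$, the second prior gives probability tending to one to $\tau\ge h/\sqrt n$. Any test rejects with the same probability under both priors, which contradicts (c).

If (b) held, then $\mathbb E_1\arctan(\sqrt n\tilde\tau)\to0$. With $\bar\sigma$ bounding the Gaussian standard deviations, we would also have
$$\liminf\mathbb E_2\arctan(\sqrt n\tilde\tau)\ge\min_{0\le\sigma\le\bar\sigma}\mathbb E\arctan(h+\sigma W)>0 .$$
The two expectations are equal, so this is a contradiction.

For the last statement, sufficiency follows from Theorem 1 and Lemma A3(iii). Conversely, suppose that the minimax error is at most $An^{-1/q}$ for all $n$. By Theorem 3, every $n\le v(\gamma)$ satisfies $c_1c_2\gamma/2\le An^{-1/q}$. Hence $v(\gamma)=O(\gamma^{-q})$. ∎

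## A4. The adjusted logrank test and superpopulation efficiency

*Proof of Theorem 5.* Constants may depend on $s_0$. Replacing $\hat w$ by $w$ changes $\hat S$ by at most $Kn^{-1}\sum_{i,z}\int_0^{U_i(z)}|\delta_{iz}|$. After this replacement, and before truncation, the error in each arm is a partial sum of independent centered variables, ordered by $T_i(z)$. Doob's inequality and (3.1) give
$$n\,\mathbb E\sup_{t\le1}\{\hat S(t)-S(t)\}^2\le Kr_n .$$
So (A1) holds, and $u=\hat a-a$ satisfies $\|u\|_\infty=o_{\rm pr}(1)$. Both score functions are monotone, so $u$ has total variation at most 4.

The additional term in Lemma A6 equals
$$\frac13\sum_{i=1}^nu(T_i(z))+\sum_{i=1}^n\xi_iu(T_i(z)),\qquad \xi_i=1(i\in\mathcal E)I_i\Delta_iw_i(U_i)-\frac13 .$$
Under $H_N$, the first sum is the same in both arms and cancels.

The $\xi_i$ are independent, centered and bounded. Order the units by $T_i(z)$ and cut them into $L$ consecutive blocks of size at most $\lceil n/L\rceil$. Let $\Xi$ be the largest absolute partial sum of the $\xi_i$ within any block. Summation by parts bounds the second sum in absolute value by $(L\|u\|_\infty+4)\Xi$. Doob's inequality gives $\mathbb E\Xi^4\le KL\lceil n/L\rceil^2$. Letting $n\to\infty$ and then $L\to\infty$ shows that the second sum is $o_{\rm pr}(\sqrt n)$.

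Thus the conclusions of Theorem 2 hold, with $\tau=0$. Under $H_F$ we also have $\omega_n=0$. Both claims follow from Slutsky's theorem along subsequences. ∎

*Proof of Theorem 6.* Fix $z$, $t$ and $\eta\in(0,1)$. Sums run over units with $U_i>t$, and $m_i=m_z(t,X_i(t))$. By density, choose a fixed $f^\circ$ in the span of $\mathcal F$ with $\mathbb E\sum_i|f_i^\circ-m_i|\le\eta n$. Since $\kappa\to\infty$, eventually $f^\circ\in\kappa\mathcal F$.

As $|m_i|\le1$, we have $\psi'(m_i)=m_i$ and
$$J_t(f)=\sum_i(a_i-m_i)f_i+\tfrac12\sum_im_i^2-\sum_i\Psi(f_i,m_i).$$
Combine $J_t(f_t^*)\ge J_t(f^\circ)$ with (A5) and the bound $\Psi(u,m_i)\le3|u-m_i|$. This gives
$$\tfrac12\sum_i\{m_i^*(t)-m_i\}^2\le3\sum_i|f_i^\circ-m_i|+\sum_i(a_i-m_i)(f^*_{t,i}-f_i^\circ).$$
Given which units have $U_i>t$ and their states at $t$, the $a_i-m_i$ are independent and centered. By Lemma A2(i) and $\|f_t^*\|_1\le2n$, the right side has mean at most $3\eta n+4cn+K_c\kappa b_n$. Since $\eta$ and $c$ are arbitrary and $\kappa b_n=o(n)$, the left side has mean $o(n)$. By dominated convergence, the same holds after integration over $t$.

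Given the units, the differences $\varphi_i-\varphi_i^0$ are independent and centered. By the preceding bound, their total variance has mean $o(n)$. The expansion now follows from Theorem 2(i), which is uniform over finite populations.

For the last claim, let $h_1,h_2,\dots$ be the indicators of a countable algebra that generates the Borel sets of $\mathcal X$. Replace $\mathcal F$ by the convex hull of $\mathcal F$ and the functions $\pm2^{-k}h_k$. Its span is dense in every $L^1(Q)$. The hull of the added functions has supremum-norm entropy $O\{\log^2(2/\varepsilon)\}$. Hence the enlarged class has entropy at most $H(\varepsilon/8)+O\{\log^2(2/\varepsilon)\}$. By Lemma A3(ii), it still satisfies Condition 1. ∎
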